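\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\overline{\mathbb V}}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ptl}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large Elementary proofs of the decomposition theorems for
Lorentz-covariant ultradistributions, hyperfunctions, and analytic
functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\bf Abstract}
\end{center}

We give elementary proofs of Soloviev's two structure theorems for
Lorentz-covariant functionals on the Gelfand--Shilov spaces $S^\beta$, for all
$\beta\geq0$. We derive the representation by polynomial covariants from a
first-order identity in the spinor variables and division by a coordinate,
without assuming the tempered case. We split a functional carried by the light
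cone by an explicit formula, and we make the splitting covariant by inverting
the Casimir operator. Neither $\bar\ptl$ estimates nor the structure theory of
inductive limits is needed.

\section{Introduction}

Our purpose is to prove the main result of Soloviev's paper~\cite{S} using
only calculus and finite-dimensional representation theory. That result
describes the Lorentz-covariant functionals on $S^\beta(\R^4)$, $\beta\geq0$,
and has two parts. First, a covariant functional of irreducible type is the
product of a standard polynomial covariant and an invariant functional
(Theorem~9 in~\cite{S}). Second, a covariant functional carried by the light
cone is a sum of covariant functionals carried by the forward and backward
cones (Theorem~10 in~\cite{S}, whose scalar case is Theorem~6). The
spin--statistics theorem for nonlocal fields is deduced there from these two
statements. We prove both in full.

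For tempered distributions, the first statement is Proposition~3.6 in the book
by Bogolubov, Logunov, Oksak, and Todorov~\cite{BLOT}; for related work,
see~\cite{OT},~\cite{T},~\cite{Z}. Soloviev starts from that proposition,
proves that tempered covariant distributions are dense, and passes to the
limit by a closed-range argument, which depends on the completeness and
reflexivity of $S^\beta$. His proof of the second statement uses the first,
together with Lambert's splitting theorem for ultradistributions,
H\"ormander's $L^2$ estimates, the theorems of Palamodov and Retakh on
inductive limits, Grothendieck's open mapping theorem, and the explicit
inversion of a boost generator. The later work on carrier
cones~\cite{S2},~\cite{S3} still uses $L^2$ estimates for $\beta=0$,
and~\cite{S3} refers back to~\cite{S} for the splitting. We use none of these
results.

Several of our devices are borrowed. From~\cite{S} we take division by a
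coordinate, which we prove again, the computation of the ambiguity in
Theorem~1, and the plan of splitting first and correcting at the origin
afterwards. Lemma~2 is an infinitesimal form of the classical little-group
argument, written in the spinor formalism of~\cite{BLOT},~\cite{OT}, and the
induction in Lemma~1 is the usual one for the Koszul complex. Splitting with
finitely many Taylor subtractions is the method of Epstein and
Glaser~\cite{EG}. Giving each Taylor term its own cutoff goes back to Borel's
theorem on Taylor series, and our cutoffs are of Ehrenpreis type (see
Secs.~1.3 and~1.4 in~\cite{H}); similar entire functions serve in~\cite{S2} to
construct plurisubharmonic weights. Complete reducibility and the Casimir
operator are standard means of restoring covariance in renormalization theory,
where the counterterms have finite order; see D\"utsch and
Fredenhagen~\cite{DF}, Appendix~D, and Bahns and Wrochna~\cite{BW}. What we
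add is the algebraic reduction of the first statement to polynomials, and the
splitting formula~\eqref{split}, whose failure to be covariant can be read off
from the Leibniz rule.

Section~2 fixes the notation. In Sec.~3, we prove the representation by
polynomial covariants. In Sec.~4, we construct the splitting, and in Sec.~5,
we make it covariant; these two sections are independent of Sec.~3.

\section{The spaces $S^\beta(O)$ and covariant functionals}

Let $\nabla^mf$ be the tensor of $m$th derivatives of $f$, and let $|\cdot|$
denote the Euclidean norm of vectors and tensors. For $\beta\geq0$, $B\geq1$,
and an open set $O$, we put
\begin{equation}
[f]_B(x)=\sup_{m\geq0}\frac{|\nabla^mf(x)|}{B^m\,m!^\beta},\qquad
\|f\|_{O,B,N}=\sup_{x\in O}\,(1+|x|)^N[f]_B(x).
\label{norms}
\end{equation}
We omit $O$ when it is the whole space.

\medskip
{\bf Definition 1.}
The space $S^{\beta,B}(O)$ consists of the smooth functions on $O$ for which
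the norms~\eqref{norms} with $N=0,1,\dots$ are finite, and $S^\beta(O)$ is the
inductive limit of these spaces as $B\to\infty$. A {\it conic neighborhood} of
a closed cone $K$ is an open set that contains a ball about the origin and an
open cone containing $K\setminus\{0\}$. The space $S^\beta(K)$ is the
inductive limit, under restriction, of the spaces $S^\beta(O)$ over these
neighborhoods. A functional in $S^{\prime\beta}$ is {\it carried} by $K$ if it
extends continuously to $S^\beta(K)$.

\medskip
These are the spaces and carrier cones of~\cite{S}, since the two systems of
norms dominate each other after a rescaling of $B$. A continuous functional on
$S^\beta(K)$ is the same as a compatible family of continuous functionals on
the spaces $S^{\beta,B}(O)$, and this is all we need to know about the
topology.

The Leibniz rule gives
\begin{equation}
[fg]_{B+B'}\leq[f]_B\,[g]_{B'}.
\label{prod}
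\end{equation}
If $\chi\in S^\beta$ and $\chi(0)=1$, then
$[\chi(\eps\,\cdot)-1]_1\leq C\eps(1+|x|)$ for small $\eps>0$. Hence
\begin{equation}
\chi(\eps x)F\to F\quad\text{in }S^\beta(O)\quad\text{as }\eps\to0,
\qquad F\in S^\beta(O).
\label{approx}
\end{equation}

The space $S^0\subset S^\beta$ is the Fourier image of $C_0^\infty$. For
$\beta>1$, the space $S^\beta$ contains nonnegative bump functions~\cite{GS},
and being carried by $K$ is equivalent to having support in $K$. Indeed, a
function with compact support disjoint from $K$ is zero in $S^\beta(K)$.
Conversely, a functional $w$ supported in $K$ extends to $S^\beta(O)$ as
$F\mapsto w(\psi F)$, where $\psi$ is a mollified indicator function,
supported in $O$ and equal to $1$ near $K$. The choice of $\psi$ is immaterial
by~\eqref{approx} with compactly supported $\chi$.

Let $\E$ be a finite-dimensional representation of $SL(2,\C)$. We regard an
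$\E$-valued functional $w$ as a scalar functional on $\E'$-valued test
functions. An element $X$ of the Lorentz algebra acts on these functions as a
linear vector field plus a constant matrix, and on functionals by
$(Xw)(f)=-w(Xf)$. The vector fields of the rotations ${\sf M}_j$ do not
involve $x_0$, and those of the boosts ${\sf N}_j$ are $x_j\ptl_0+x_0\ptl_j$,
$j=1,2,3$. The group is connected and acts differentiably, so $w$ is
Lorentz covariant if and only if $Xw=0$ for all $X$.

We use the following textbook facts. The Lorentz algebra is spanned by its
commutators. Each of its finite-dimensional representations is a direct sum of
irreducible ones, labeled $(r,s)$ with $2r,2s=0,1,\dots$, and has a scalar
product in which the ${\sf M}_j$ are skew-Hermitian and the ${\sf N}_j$ are
Hermitian (Weyl's unitary trick). The Casimir operator
${\sf C}=\sum_j({\sf N}_j^2-{\sf M}_j^2)$ commutes with the algebra and equals
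$2r(r+1)+2s(s+1)$ on $(r,s)$. An invariant polynomial of a vector $p$ is a
polynomial in its Lorentz square $p^2$.

\section{The representation by polynomial covariants}

We realize $(r,s)$ on the polynomials in $\zeta=(\omega,\eta)$ that are
homogeneous of degree $2r$ in the column $\omega\in\C^2$ and of degree $2s$ in
the row $\eta\in\C^2$. Here $\eta$ stands for $\bar\omega$, treated as an
independent variable. We put
\[
q(x;\zeta)=\eta\tilde x\omega,\qquad
\tilde x=\begin{pmatrix}x_0-x_3&-x_1+ix_2\\-x_1-ix_2&x_0+x_3\end{pmatrix}.
\]
A matrix $A\in SL(2,\C)$ acts by $\omega\mapsto A\omega$,
$\eta\mapsto\eta A^*$, and $\tilde x\mapsto A^{*-1}\tilde xA^{-1}$, and leaves
$q$ unchanged. A covariant functional of type $(r,s)$ is a polynomial
$w(x;\zeta)$ of the stated degrees, with coefficients in $S^{\prime\beta}$,
that is unchanged by this action.

\medskip
{\bf Theorem 1.}
{\it Let $w$ be a covariant functional of type $(r,s)$ on $S^\beta$,
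$\beta\geq0$. If $r\neq s$, then $w=0$. If $r=s$, then
\[
w(x;\zeta)=q(x;\zeta)^{2s}\,v(x)
\]
with a Lorentz-invariant $v\in S^{\prime\beta}$. Two invariant functionals
give the same $w$ exactly when their difference has the form
$\sum_{l=0}^{2s-1}c_l\square^l\delta$.}

\medskip
The following two lemmas reduce the theorem to the case where the coefficients
of $w$ lie in the space $\Delta$ of finite linear combinations of derivatives
of $\delta$.

\medskip
{\bf Lemma 1.}
{\it Let $y_1,\dots,y_4$ be real linear coordinates on $\R^4$, and let
$m\geq1$.

{\rm(a)} If $v\in S^{\prime\beta}$ and $y_j^mv=0$ for all $j$, then
$v\in\Delta$.

{\rm(b)} If $u_1,\dots,u_4\in S^{\prime\beta}$ and $y_i^mu_j=y_j^mu_i$ for all
$i,j$, then there is a $v\in S^{\prime\beta}$ with $y_j^mv=u_j$ for all $j$.}

\medskip
{\bf Proof.}
We fix $\varphi\in S^0(\R)$ with $\varphi(0)=1$ and set
\[
\pi_jf=\varphi(y_j)\,f|_{y_j=0},\qquad D_jf=(f-\pi_jf)/y_j .
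\]
Both operators are continuous on $S^\beta$. This is clear for $\pi_j$. Let
$g=f-\pi_jf$ and $h=D_jf$. The formula
$h=\int_0^1(\ptl_jg)(\dots,\tau y_j,\dots)\,d\tau$ gives the required bounds
on the derivatives of $h$, except for the decay in $y_j$. To bound
$y_j^N\ptl^\kappa h$, we apply the identity
$y_j\ptl^\kappa h=\ptl^\kappa g-\kappa_j\ptl^{\kappa-e_j}h$ a total of $N$
times. This costs factors at most $(1+|\kappa|)^N\leq C_N2^{|\kappa|}$, which
are absorbed by doubling $B$.

The operators $y_j,\pi_j,D_j$ commute with $y_i,\pi_i,D_i$ for $i\neq j$, and
\[
D_jy_j=1,\qquad 1=\sum_{l<m}y_j^l\pi_jD_j^l+y_j^mD_j^m .
\]
In case~(a), we apply the second identity for $j=1,\dots,4$ and find that
$v(f)$ is a fixed linear combination of the numbers
$(D_1^{l_1}\cdots D_4^{l_4}f)(0)$ with $l_j<m$. Each of these is a finite
linear combination of derivatives of $f$ at the origin.

In case~(b), suppose that $v$ solves the equations with indices $i<j$,
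starting from $v=0$ for $j=1$. The functional $u=u_j-y_j^mv$ satisfies
$y_i^mu=0$ for $i<j$. Therefore $v+u\circ D_j^m$ solves the equations with
indices $i\leq j$. This proves the lemma.

\medskip
{\bf Lemma 2.}
{\it Let $w$ be covariant of type $(r,s)$. Fix $\zeta_0$, and put
$y=q(x;\zeta_0)$, $n=2s$, and $m=2r+2s+1$. Then
\[
y^mw=0\quad\text{if }r\neq s,\qquad
y^m\bigl(y^nw-q^nw(x;\zeta_0)\bigr)=0\quad\text{if }r=s.
\]}

{\bf Proof.}
We denote derivatives in $\zeta$ by subscripts. Infinitesimal covariance,
separated into its complex-linear and antilinear parts, says that
\[
\sum_{i,j}({\sf a}\tilde x+\tilde x{\sf b})_{ij}
\frac{\ptl w}{\ptl\tilde x_{ij}}
=\sum_i(\eta{\sf a})_i\,w_{\eta_i}+\sum_j({\sf b}\omega)_j\,w_{\omega_j}
\]
for all traceless matrices ${\sf a}$ and ${\sf b}$. This relation is linear in
$({\sf a},{\sf b})$, so it also holds when their entries are polynomials in
$x$. Let $e$ be the matrix unit with $1$ in position $(j,i)$, and take
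${\sf a}=\tilde xe-\frac12\tilde x_{ij}I$ and
${\sf b}=\frac12\tilde x_{ij}I-e\tilde x$. The left-hand side vanishes, and
Euler's identity for homogeneous polynomials leaves
\[
q_{\omega_j}w_{\eta_i}-q_{\eta_i}w_{\omega_j}=(s-r)\,\tilde x_{ij}\,w .
\]
Contracting with $\omega_j$, with $\eta_i$, and with both, we obtain
\begin{equation}
q\,w_{\eta_i}=(r+s)\,q_{\eta_i}w,\qquad
q\,w_{\omega_j}=(r+s)\,q_{\omega_j}w,\qquad (s-r)\,q\,w=0 .
\label{ode}
\end{equation}

Let $G=w$ if $r\neq s$, and let $G=y^nw-q^nw(x;\zeta_0)$ if $r=s$. On an
arbitrary line $\zeta=\zeta_0+\tau\xi$, we write $G=\sum_{l<m}G_l\tau^l$ and
note that $q$ has constant term $y$. By~\eqref{ode}, we have $qG=0$ in the
first case. In the second case, $q\,\ptl_\tau G=n(\ptl_\tau q)G$ and $G_0=0$.
In either case, comparing powers of $\tau$ expresses $yG_l$ as a combination
of $G_0,\dots,G_{l-1}$ with coefficients polynomial in $x$. By induction,
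$y^{l+1}G_l=0$, and the lemma follows.

\medskip
{\bf Proof of Theorem 1.}
Let $\zeta_1,\dots,\zeta_4$ be the points with $\eta=\bar\omega$ and
$\omega=(1,0)$, $(0,1)$, $(1,1)$, $(1,i)$. The forms $y_j=q(x;\zeta_j)$ are
\[
x_0-x_3,\qquad x_0+x_3,\qquad 2(x_0-x_1),\qquad 2(x_0-x_2),
\]
and they are real coordinates on $\R^4$. We keep $n$ and $m$ from Lemma~2.

Suppose first that the coefficients of $w$ lie in $\Delta$. Its Fourier
transform $\hat w(p;\zeta)$, taken with respect to the Lorentz product, is a
covariant polynomial. Lemma~2 applies to it, and the factor $y^m$ can now be
canceled. Thus $\hat w=0$ if $r\neq s$, and
$y_1^n\hat w=q^n\hat w(p;\zeta_1)$ if $r=s$. In the latter case, setting
$\zeta=\zeta_2$ shows that $y_1^n$ divides $\hat w(p;\zeta_1)$. So $\hat w$ is
$q^n$ times a polynomial in $p$, which must be invariant and hence is a
polynomial in $p^2$. Now $q(x;\zeta)$ is the Lorentz product of $x$ with a
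complex null vector $\ell$, and $(\ell\cdot\ptl)p^2=2\ell\cdot p$,
$(\ell\cdot\ptl)(\ell\cdot p)=0$. For any polynomial $Q$ in one variable, it
follows that
\begin{equation}
\bigl(q^nQ(-\square)\delta\bigr)^{\wedge}
=(-2i)^n\,q(p;\zeta)^n\,Q^{(n)}(p^2).
\label{poly}
\end{equation}
Every polynomial is an $n$th derivative, so $w=q^nQ(-\square)\delta$ for some
$Q$.

Now let $w$ be arbitrary. If $r\neq s$, then its coefficients lie in $\Delta$
by Lemmas~2 and~1(a), and hence $w=0$. If $r=s$, we put
$u_j=y_j^mw(x;\zeta_j)$. Lemma~2 reads
\[
y_j^{m+n}w=q^nu_j .
\]
Setting $\zeta=\zeta_i$ and multiplying by $y_i^m$ gives
$y_j^{m+n}u_i=y_i^{m+n}u_j$. By Lemma~1(b), there is a $v$ with
$y_j^{m+n}v=u_j$ for all $j$. Then every $y_j^{m+n}$ annihilates $w-q^nv$, so
the coefficients of $w-q^nv$ lie in $\Delta$.

We next make $v$ invariant. A generator $X$, acting on both $x$ and $\zeta$,
annihilates $w$ and $q$. Hence the coefficients of $q^nXv$ lie in $\Delta$. In
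particular, $y_j^nXv\in\Delta$, so a power of $y_j$ annihilates $Xv$, and
$Xv\in\Delta$ by Lemma~1(a). Therefore all the $Xv$ lie in the space
$\Delta_N\subset\Delta$ of elements of order at most $N$, for some $N$. In the
finite-dimensional representation $\C v+\Delta_N$, the subspace $\Delta_N$ has
an invariant complement. Let $v'$ be the component of $v$ in this complement.
Then $Xv'$ lies in both the complement and $\Delta_N$, so $v'$ is invariant.
The functional $w-q^nv'$ is covariant and has coefficients in $\Delta$, and
the case already treated gives $w=q^n\bigl(v'+Q(-\square)\delta\bigr)$.

Finally, let $v$ be invariant with $q^nv=0$. Then $v\in\Delta$ by Lemma~1(a),
so $v=Q(-\square)\delta$ for some $Q$. By~\eqref{poly}, $q^n$ annihilates such
a functional if and only if $\deg Q<n$. This completes the proof.

\section{The decomposition of functionals carried by the light cone}

Let $\V$ be the closed light cone and $\V_\pm$ its forward and backward
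halves. We write $t=x_0$ and let $H(t)$ be the Heaviside function. We let
$P_kf$ denote the homogeneous Taylor term of degree $k$ of $f$ at the origin,
and we put $Q_nf=f-\sum_{k<n}P_kf$. Covariance is not assumed in this section,
and test functions may be vector valued.

\medskip
{\bf Theorem 2.}
{\it Let $w\in S^{\prime\beta}$, $\beta\geq0$, be carried by $\V$, and let $w$
also denote a continuous extension to $S^\beta(\V)$. There are smooth
functions $\theta_k(t)$, depending on $w$, such that
\begin{equation}
w_+(f)=\lim_{n\to\infty}w(\Theta_nf),\qquad
\Theta_nf=\sum_{k<n}\theta_kP_kf+\theta_nQ_nf,
\label{split}
\end{equation}
defines a functional $w_+\in S^{\prime\beta}$ carried by $\V_+$, and $w-w_+$
is carried by $\V_-$.}

\medskip
The function $\theta_k$ will be a smoothed step of width
\[
\rho_{k,R}=(k+1)^{1-\beta}/R,
\]
with the integer $R\geq1$ growing slowly with $k$. We construct the steps in
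Lemma~3 and choose $R$ in Lemma~4. The estimates are made on the sets
\[
O_R=\{|x|<2|t|+1/R\},\qquad
\Omega_{k,R}=\{t\neq0,\ |x|<2^{\beta+4}(|t|+\rho_{k,R})\}.
\]
Each $O_R$ is a conic neighborhood of $\V$. For $\beta\leq1$, we have
$\rho_{k,R}\geq1/R$, and hence
\begin{equation}
O_{R'}\setminus\{t=0\}\subset\Omega_{k,R}\qquad(\beta\leq1,\ R\leq R').
\label{incl}
\end{equation}

Let $J_k$ be the space of smooth functions on $\R^4$ whose derivatives of
order less than $k$ vanish at the origin, and put
\[
|g|_{k,R}=\sup_{m\geq k}\,\sup_x\frac{|\nabla^mg(x)|}{R^m\,m!^\beta}.
\]
This quantity is nonincreasing in $k$ and in $R$. The functions $P_kf$,
$Q_kf$, and $Q_{k+1}f$ belong to $J_k$. If $g$ is any of them and $R\geq B$,
then
\begin{equation}
|g|_{k,R}\leq2(B/R)^k\|f\|_{B,0};\qquad\text{moreover,}\quad
|P_kf|_{k,R}=\frac{|\nabla^kf(0)|}{R^k\,k!^\beta}.
\label{gain}
\end{equation}
For large $R$, the factor $R^{-k}$ absorbs any loss of the form
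${\rm const}^k$, so rough estimates suffice.

\medskip
{\bf Lemma 3.}
{\it There are smooth functions $\theta_{k,R}(t)$ and constants $b\geq a\geq1$
and $C_N$, the constants being independent of $k$ and $R$, such that
\begin{equation}
[\theta_{k,R}-H]_{aR}(t)\leq C_Na^k(1+|t|/\rho_{k,R})^{-k-N},\qquad t\neq0,
\label{step}
\end{equation}
for all $N$. If $\beta>1$, then $\theta_{k,R}=H$ for $|t|\geq\rho_{k,R}$. If
$h=\theta_{k,R}-H$ or $h=x_j\theta_{k,R}'$, then
\begin{equation}
\|hg\|_{\Omega_{k,R},\,bR,\,N}\leq C_NR\,b^k|g|_{k,R},\qquad g\in J_k.
\label{basic}
\end{equation}}

{\bf Proof.}
Let $\nu=k+1$ and $\rho=\rho_{k,R}$. We set
$\theta_{k,R}(t)=\int_{-\infty}^{t/\rho}\sigma_\nu(\tau)\,d\tau$, where
$\int\sigma_\nu=1$ and
\begin{equation}
|\sigma_\nu^{(m)}(\tau)|\leq
C_Nc^{\nu+m}\nu^m(1+m/\nu)^{\beta m}(1+|\tau|)^{-\nu-N}
\label{sigma}
\end{equation}
with a fixed $c$. For $\beta\leq1$, we take
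$\sigma_\nu=\sigma^\nu/\int\sigma^\nu$, where $\sigma\in S^0(\R)$ is
nonnegative and $\sigma\geq1$ on $[0,1]$. The denominator is at least $1$, and
$(\sigma^\nu)^{(m)}$ is a sum of $\nu^m$ products of $\nu$ rapidly decreasing
factors, which gives~\eqref{sigma}. For $\beta>1$, we take the $\nu$-fold
convolution power of $\nu\sigma(\nu\tau)$, where $\sigma\in S^\beta(\R)$ has
integral $1$ and support in $[-1,1]$. Then $\sigma_\nu$ is also supported in
$[-1,1]$. We obtain~\eqref{sigma} by placing at most $1+m/\nu$ derivatives on
each factor, since $|\sigma^{(l)}|\leq C^{l+1}l^{\beta l}$.

Integrating~\eqref{sigma} with $m=0$ gives the bound on $\theta_{k,R}-H$
itself. The bounds on its derivatives $\rho^{-m-1}\sigma_\nu^{(m)}(t/\rho)$
follow from $\rho^{-1}\leq Re^{\beta\nu}$ and
\[
\rho^{-m}\nu^m(1+m/\nu)^{\beta m}=R^m(\nu+m)^{\beta m}
\leq R^me^{\beta(\nu+m)}m!^\beta .
\]
This proves~\eqref{step}.

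For $g\in J_k$ and $m=k-l<k$, Taylor's formula gives
\[
\frac{|\nabla^mg(x)|}{R^m\,m!^\beta}
\leq\frac{(R\nu^\beta|x|)^l}{l!}\,|g|_{k,R}
=\frac{\nu^l}{l!}\Bigl(\frac{|x|}{\rho}\Bigr)^l|g|_{k,R}.
\]
Hence $[g]_R\leq e^\nu(1+|x|/\rho)^k|g|_{k,R}$. On $\Omega_{k,R}$, we have
$1+|x|/\rho\leq2^{\beta+5}(1+|t|/\rho)$, and $\rho\leq\nu$ implies
$(1+|x|)^N\leq C_N2^k(1+|x|/\rho)^N$. Multiplying by~\eqref{step} and
using~\eqref{prod}, we get~\eqref{basic} for $h=\theta_{k,R}-H$. The other
case follows in the same way, because $[x_j]_1\leq1+|x|$ and
$[F']_{2^\beta B}\leq B[F]_B$. The lemma is proved.

\medskip
{\bf Lemma 4.}
{\it Let $w$ be as in Theorem~{\rm2}, and let $d=2b^7$. There are a constant
$C$ and a nondecreasing sequence of integers $R_k\to\infty$ such that, with
$\theta_k=\theta_{k,R_k}$,
\begin{equation}
|w(hg)|\leq Cd^k|g|_{k,R}
\label{pair}
\end{equation}
whenever $R\leq R_k$, $|g|_{k,R}<\infty$, and one of the following holds{\rm:}

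{\rm(i)} $h=\theta_{k+1}-\theta_k$ and $g\in J_{k+1}${\rm;}

{\rm(ii)} $h=x_j\theta_k'$ and $g\in J_k${\rm;}

{\rm(iii)} $\beta\leq1$, $h=\theta_k-\theta_{k,R}$, and $g\in J_k$.}

\medskip
{\bf Proof.}
Consider any sequence with $R_k\leq R_{k+1}\leq2R_k$, and write $R'=R_{k+1}$.
By continuity, $|w(F)|\leq M\|F\|_{O_{R'},7bR',N}$ on
$S^{\beta,7bR'}(O_{R'})$, where $M$ and $N$ depend only on $w$ and $R'$. Let
$\Omega=\Omega_{k,R_k}\cap\Omega_{k+1,R'}$. After adding and subtracting $H$
in cases~(i) and~(iii), we obtain from~\eqref{basic}
\[
\|hg\|_{\Omega,bR',N}\leq2C_NR'\,b^{k+1}|g|_{k,R}.
\]
The function $hg$ is smooth, so this bound holds on the closure of $\Omega$.
For $\beta\leq1$, the closure contains $O_{R'}$ by~\eqref{incl}.

For $\beta>1$, the function $hg$ vanishes for $|t|\geq\rho$, where
$\rho=\rho_{k,R_k}$. We multiply it by
\[
\psi(x)=\prod_{j=1}^3\theta_k(4\rho+x_j)\,\theta_k(4\rho-x_j),\qquad
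[\psi]_{6bR'}\leq Cb^{6k}.
\]
This does not change $hg$ on the conic neighborhood $|x|<2|t|+\rho$, so
$w(hg)=w(\psi hg)$. The product is supported in the ball $|x|<9\rho$, which
lies in the closure of $\Omega$ because $\rho\leq2^\beta\rho_{k+1,R'}$.

For every $\beta$, we thus have $|w(hg)|\leq M(R_{k+1})\,b^{7k}|g|_{k,R}$,
where the positive function $M(\cdot)$ is independent of $k$ and of the
sequence. We now start with $R_0=R_1=1$ and let $R_k$ tend to infinity by unit
steps, so slowly that $M(R_{k+1})\leq2^kM(1)$. This proves the lemma.

\medskip
{\bf Proof of Theorem 2.}
We take the $\theta_k$ from Lemma~4. Since
\begin{equation}
\Theta_nf=\theta_nf+\sum_{k<n}(\theta_k-\theta_n)P_kf
\label{finite}
\end{equation}
and $\theta_k-\theta_n\in S^\beta(\R)$, each $\Theta_n$ maps $S^\beta$
continuously into $S^\beta(O_1)$. Moreover,
\[
\Theta_{k+1}f-\Theta_kf=(\theta_{k+1}-\theta_k)Q_{k+1}f .
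\]
Let $f\in S^{\beta,B}$ and fix $R\geq2dB$. By~\eqref{pair} and~\eqref{gain},
the value of $w$ on this difference is at most $2C\,2^{-k}\|f\|_{B,0}$ in
modulus once $R_k\geq R$. So the limit~\eqref{split} exists and is continuous
in $f$.

It suffices to prove that $\V_+$ carries $w_+$. Indeed, $w-w_+$ is given by
the same formula with $1-\theta_k$ in place of $\theta_k$, and the argument
below applies to it with $1-\theta_{k,R}$ and $1-H$ in place of $\theta_{k,R}$
and $H$.

Let $\beta>1$, and let $f$ have compact support disjoint from $\V_+$. Then
$\Theta_nf=\theta_nf$. The widths of the steps tend to zero, so the support of
$\theta_nf$ misses $\V$ for large $n$. Hence $w_+(f)=0$.

Let $\beta\leq1$, and let $f\in S^{\beta,B}(O)$, where $O$ is a conic
neighborhood of $\V_+$. We take $R\geq2dB$ so large that $O$ contains the ball
$|x|<2/R$. In this ball, $f$ is the sum of its Taylor series. On the conic
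neighborhood $O'=O_R\cap(O\cup\{t<0\})$ of $\V$, we define
\[
\Phi_Rf=Hf+\sum_{k\geq0}(\theta_{k,R}-H)P_kf,
\]
where $Hf=0$ for $t<0$. By~\eqref{incl}, \eqref{gain}, and~\eqref{basic}, the
$k$th term of the series has norm $\|\cdot\|_{O_R\setminus\{t=0\},bR,N}$ at
most $C_NR\,2^{-k}\|f\|_{O,B,0}$. Near the points of $O'$ with $t=0$, we have
$\Phi_Rf=\sum_k\theta_{k,R}P_kf$, a series of smooth functions that converges
with all derivatives. Thus $\Phi_R$ maps $S^{\beta,B}(O)$ continuously into
$S^{\beta,bR}(O')$. We set
\begin{equation}
\widetilde w_+(f)=w(\Phi_Rf)
+\sum_{k\geq0}w\bigl((\theta_k-\theta_{k,R})P_kf\bigr).
\label{ext}
\end{equation}
By Lemma~4(iii), the terms with $R_k\geq R$ are bounded by
$C2^{-k}\|f\|_{O,B,0}$, so $\widetilde w_+$ is continuous on $S^{\beta,B}(O)$.
Its value does not depend on $R$, because for $R'>R$ we have
$\Phi_{R'}f-\Phi_Rf=\sum_k(\theta_{k,R'}-\theta_{k,R})P_kf$, with convergence
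in $S^\beta(O_{R'})$. Hence~\eqref{ext} is consistent for different $B$ and
$O$ and defines a continuous functional on $S^\beta(\V_+)$.

It remains to check that $\widetilde w_+$ extends $w_+$. For
$f\in S^{\beta,B}$, we write
\begin{align*}
\Theta_nf={}&\Bigl\{Hf+\sum_{k<n}(\theta_{k,R}-H)P_kf
+(\theta_{n,R}-H)Q_nf\Bigr\}\\
&+\sum_{k<n}(\theta_k-\theta_{k,R})P_kf+(\theta_n-\theta_{n,R})Q_nf .
\end{align*}
The expression in braces is smooth and tends to $\Phi_Rf$ in $S^\beta(O_R)$
by~\eqref{basic} and~\eqref{gain}. The value of $w$ on the last term tends to
zero by Lemma~4(iii). Therefore $w(\Theta_nf)\to\widetilde w_+(f)$, and the
theorem is proved.

\section{The covariant decomposition}

{\bf Theorem 3.}
{\it Let $w$ be a Lorentz-covariant functional on $S^\beta$, $\beta\geq0$,
with values in any finite-dimensional representation $\E$. If $w$ is carried
by $\V$, then it is the sum of two Lorentz-covariant functionals on $S^\beta$,
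one carried by $\V_+$ and the other by $\V_-$.}

\medskip
{\bf Proof.}
Let $\cN$ be the space of functionals
\begin{equation}
u(f)=\sum_{k\geq0}\langle c_k,\nabla^kf(0)\rangle,\qquad
c_k\in{\rm Sym}^k\C^4\otimes\E,\qquad
\bigl(k!^\beta|c_k|\bigr)^{1/k}\to0.
\label{origin}
\end{equation}
By~\eqref{norms}, they are carried by every closed cone. The coefficients are
determined by $u$, as we see by expanding $u(f(\lambda\,\cdot))$ in powers of
$\lambda$. The Lorentz algebra acts on each $c_k$ separately, by operators of
norm $O(k+1)$, and hence preserves $\cN$.

We first show that the functional $w_+$ of Theorem~2 satisfies $Xw_+\in\cN$
for every generator $X$. Let $f\in S^\beta$. By~\eqref{finite}, the functions
$\chi(\eps x)\Theta_nf$ belong to $S^\beta$, and by~\eqref{approx}, they tend
to $\Theta_nf$ in $S^\beta(O_1)$. The covariance of $w$ therefore gives
$w(X\Theta_nf)=0$. The operator $X$ commutes with $P_k$ and $Q_n$. A rotation
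also commutes with multiplication by $\theta_k$, so ${\sf M}_jw_+=0$. For a
boost, the Leibniz rule gives
\[
{\sf N}_j\Theta_nf=\Theta_n{\sf N}_jf
+\sum_{k<n}x_j\theta_k'P_kf+x_j\theta_n'Q_nf .
\]
We apply $w$ and let $n\to\infty$. By Lemma~4(ii) and~\eqref{gain}, the last
term drops out, and
\[
({\sf N}_jw_+)(f)=\sum_{k\geq0}w(x_j\theta_k'P_kf),\qquad
|w(x_j\theta_k'P_kf)|\leq
C\Bigl(\frac d{R_k}\Bigr)^k\frac{|\nabla^kf(0)|}{k!^\beta}.
\]
Since $R_k\to\infty$, this is a functional of the form~\eqref{origin}.

We give $\E$ a scalar product in which rotations are skew-Hermitian and boosts
are Hermitian. The standard product on $\C^4$ has this property, and so does
the induced product on ${\rm Sym}^k\C^4\otimes\E$. On each of these spaces,
the Casimir operator ${\sf C}$ is therefore Hermitian. Its kernel consists of
the invariant vectors, and its other eigenvalues are at least $3/2$. Thus
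neither the orthogonal projections onto the kernel and its complement nor the
inverse of ${\sf C}$ on that complement increases norms. It follows that every
element of $\cN$ has the form $u_0+{\sf C}u_1$, with $u_0,u_1\in\cN$ and $u_0$
covariant. Also, an element of $\cN$ annihilated by ${\sf C}$ is covariant.

We write ${\sf C}w_+\in\cN$ in this form and put $w'=w_+-u_1$. For every $X$,
we have $Xw'\in\cN$ and ${\sf C}Xw'=X{\sf C}w'=Xu_0=0$. Hence $YXw'=0$ for all
$X$ and $Y$. In particular, $[X,Y]w'=0$, and since the commutators span the
algebra, $w'$ is covariant. The functionals $w'$ and $w-w'$ are carried by
$\V_+$ and $\V_-$, respectively, which completes the proof.

\section{Concluding remarks}

Theorems~1 and~3 are Theorems~9 and~10 of~\cite{S}, and Theorem~3 with
$\E=\C$ is Theorem~6 there. The passage from these results to the
spin--statistics theorem uses the Laplace transformation and the
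Bargmann--Hall--Wightman theorem; we have not changed that part of~\cite{S}.
Nor do we prove the existence of a smallest carrier cone. It is needed
in~\cite{S} to place ${\sf N}_jw_+$ at the origin, whereas
formula~\eqref{split} gives this functional directly as a series of
derivatives of $\delta$.

The proof of Theorem~1 depends on the test function space only through the
continuity of $\pi_j$ and $D_j$. With $\varphi\in C_0^\infty(\R)$, it applies
equally to tempered distributions and to all Schwartz distributions, and so
also proves the proposition of~\cite{BLOT} from which~\cite{S} starts. The
last step in the proof of Theorem~3 requires the Lorentz algebra to be spanned
by commutators. This fails in two-dimensional space--time, in agreement with
the counterexample in Sec.~6 of~\cite{S}.

\end{document}
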